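# Optimal key rate and loss scaling of BB84 quantum key distribution using conjugate homodyne detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BB84 quantum key distribution (QKD) protocol can be run without a phase reference using conjugate homodyne detectors. Existing analyses reduce each measurement to a hard decision and apply reverse reconciliation. We ask how much key the same hardware gives under arbitrary classical post-processing. For single photons and a pure-loss channel of transmittance $\eta$, we find the optimal rate in closed form. It exceeds the best earlier rate at every $\eta$, by 45% without loss and by 54% at high loss. With polarization error probability $q>0$, we prove that every key rate decays exponentially in $1/\eta$. A two-way protocol lowers the decay constant from about $2q\ln(1/q)$ to about $4q$, and no protocol can go below $q$. This protocol tolerates any $q<20\%$ at any distance. For phase-randomized laser pulses and pure loss, reverse reconciliation gives an exponentially small rate, whereas a two-way protocol gives a rate of order $\eta^4$, which is optimal up to a factor $\ln^2(1/\eta)$.

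## I. Introduction

Homodyne receivers are fast, work at room temperature and reject background light. Qi [1] showed that they can replace the photon counters of the BB84 protocol [2]. The receiver (Bob) measures both quadratures of each polarization mode and uses the measured energy as a noisy photon count. He needs no phase reference from the transmitter (Alice), and the eavesdropper (Eve) cannot control his vacuum noise.

The best single-photon rates known to us are those of Sidhu *et al.* [3]. They analyzed Qi's threshold decision rule tightly under collective attacks and found $\eta^2$ scaling for pure loss. Primaatmaja *et al.* [4] and Jin *et al.* [5] studied related schemes with laser pulses and single-quadrature receivers. All of these works fix a decision rule and use one-way reconciliation. They leave open which limitations belong to the hardware and which to the post-processing.

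In this paper we study the best asymptotic rate $K(\eta,q)$ over all classical post-processing, and obtain three results. First, we determine $K(\eta,0)$ exactly [Eq. (15)]. Second, for fixed $0<q<1/5$ and $\eta\to0$, we prove

$$
e^{-[W_2+o(1)]/\eta}\le K(\eta,q)\le e^{-[W_0-o(1)]/\eta},\qquad
W_2=\frac{4q}{(1-2q)(1-5q)},\quad W_0=\frac{q}{(1-q)(1-3q)} .
\tag{1}
$$

The rates of Refs. [1,3] decay with a constant strictly larger than $W_2$ for every such $q$, so the improvement is a factor exponential in $1/\eta$. Third, for laser pulses and pure loss we show that the optimal scaling is $\eta^4$ up to logarithms, and that reverse reconciliation cannot reach it [Eq. (27)].

Several tools come from earlier work. Announcing a reliability while keeping a sign is familiar from continuous-variable QKD [6], and the effect of trusted bit flips on Eve's information is known [7]. Our two-way protocols use advantage distillation [8,9], in the iterated form whose polynomial yield was exploited in Ref. [10]. Our condition for its success is a quantitative version of Chernoff-type criteria [11]. Our upper bounds compare Eve with a fictitious eavesdropper [12] through a second-moment form of the "less noisy" order [13]. Such comparisons recently established bound information and bound secrecy [14]. Our contributions are the protocols and comparisons for this receiver and the rates that follow from them.

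Section II describes the receiver and two ways of processing its output. Section III derives lower and upper bounds on the key rate. Section IV discusses their scope.

## II. The BB84 QKD using conjugate homodyne detection

We write $h$ for the binary entropy in bits and define

$$
G(x)=1-h\Big(\frac{1-x}{2}\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)} .
\tag{2}
$$

The series gives $G(xx')\le x^2G(x')$ for $x,x'\in[0,1]$, and in particular $G(x)\le x^2$.

### A. Conjugate homodyne detection of two modes

Label the two polarization modes of a basis by $\pm1$. Bob measures the complex amplitude of each mode. Let $y=(z_+,z_-)$ be the squared moduli. Their distribution depends only on the photon-number distribution of the input. For $n_\pm$ photons in the two modes its density is [1]

$$
e^{-z_+-z_-}\,\frac{z_+^{n_+}z_-^{n_-}}{n_+!\,n_-!}.
\tag{3}
$$

By uniqueness of power series, the distribution of $y$ determines that of $(n_+,n_-)$.

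### B. The protocol and assumptions

Alice chooses the rectilinear ($Z$) or diagonal ($X$) basis and a uniform bit $a=\pm1$, and sends light in mode $a$. Key is drawn from the $Z$ basis. We assume the following.

1. The number of pulses $N$ tends to infinity, the fraction used for testing tends to zero, and error correction reaches the Shannon limit.
2. Bob's detectors are ideal.
3. Alice emits single photons, except in Sec. III D.
4. After the transmission Alice announces the basis of every pulse, and its intensity if she uses a laser.
5. In normal operation the channel transmits a photon with probability $\eta$ and depolarizes it, giving error probability $q$ in every basis. This $q$ plays the role of $E_d$ in Ref. [1].

In normal operation the density of $y$ given $a$ is $e^{-z_+-z_-}f_a(y)$, where

$$
f_a(y)=1-\eta+\eta(1-q)z_a+\eta q z_{-a}.
\tag{4}
$$

We define $K(\eta,q)$ as the supremum of the rates per pulse that are secure against all collective attacks reproducing the normal statistics. Arbitrary classical processing of the data and arbitrary public discussion are allowed. Appendix C shows that our single-photon rates for this channel also hold against general attacks.

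### C. Soft detection mode

Bob computes $r=z_++z_-$, $t=|z_+-z_-|/r$ and $b=\operatorname{sign}(z_+-z_-)$. He announces $(r,t)$ and keeps $b$. Since $dz_+dz_-=(r/2)\,dr\,dt$, the density of $(r,t,b)$ is

$$
re^{-r}\cdot\frac12\quad\text{(vacuum)},\qquad
\frac{r^2e^{-r}}2\cdot\frac{1+bvt}{2}\quad\text{(one photon in mode }v).
\tag{5}
$$

Thus the announcement is independent of the polarization of a single photon. In normal operation, the density of $(r,t)$ and the conditional probability that a photon arrived are

$$
Q(r)=re^{-r}\Big(1-\eta+\frac{\eta r}2\Big),\qquad p(r)=\frac{\eta r/2}{1-\eta+\eta r/2}.
\tag{6}
$$

The conditional error rate is $[1-(1-2q)p(r)t]/2$.

### D. Two-way detection mode

Bob first applies Qi's threshold rule. He keeps a round if exactly one of $z_\pm$ exceeds $\tau$, and records which one as $B$. The probability of keeping a vacuum input, and the probabilities of a correct and a wrong result for one photon, are

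$$
Y_0=2e^{-\tau}(1-e^{-\tau}),\qquad Y_C=\frac{1+\tau}2Y_0,\qquad Y_W=e^{-\tau}[1-(1+\tau)e^{-\tau}]\le\frac{Y_0}2 .
\tag{7}
$$

Alice then flips her bit privately with probability $(1-s)/2$ and calls the result $A$. The reason is that Eve learns $a$ from every lost photon. Without the flips, a successful comparison of parities would also tell her Bob's bits.

Next come $j$ levels of *parity checks*. At each level the users pair their remaining bits and announce the product of each pair. They keep the first bit if the products agree, and otherwise discard both.

Let $E\le1/2$ be the initial error rate and $L=2^j$. A pair passes with probability at least $1/2$, so at least $L^{-2}$ bits survive per input bit. Each survivor descends from its own $L$ inputs, conditioned on all $A_iB_i$ being equal. The announcements about these inputs are equivalent to the signs $m_i=B_iB_1$. The final error rate is

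$$
\epsilon_L=\frac{E^L}{E^L+(1-E)^L}\le\Big(\frac E{1-E}\Big)^L .
\tag{8}
$$

Both modes end with reverse reconciliation and privacy amplification.

## III. Security analysis

### A. Standard security analysis

We use the Devetak–Winter theorem [15]. From independent copies of a state in which $A$ and $B$ are classical, reverse reconciliation yields $H(B|\mathrm{Eve})-H(B|A)$ secret bits per copy. Both entropies are conditioned on the earlier announcements.

We regard Alice as measuring a qubit entangled with her photon. In each round the users exchange the labels $\pm1$ according to a public random bit. The operations $X\otimes X$ and $Z\otimes Z$ either perform this relabeling or leave $(a,y)$ unchanged. The measurement of $y$ also commutes with Bob's total photon number $n$. We may therefore average the shared state over these operations, dephase it in $n$, and give Eve a purification. Let $P_n$ be the probability of $n$. As in Ref. [1], there are three cases.

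*Case one: $n=0$.* Bob's result is independent of $a$ and of Eve. The bit $a$ is uniform, and Eve's state is determined by $a$.

*Case two: $n=1$.* The state is Bell diagonal, with weights $\lambda_\Phi^\pm$ and $\lambda_\Psi^\pm$. Let $v$ be the uniform bit that ideal photon counters would give, and let $q_Z,q_X$ be its error rates in the two bases. Given $v$, Eve holds

$$
|\phi_v\rangle\propto\sqrt{\lambda_\Phi^+}|1\rangle+v\sqrt{\lambda_\Phi^-}|2\rangle\ \text{ if }a=v,\qquad
|\phi'_v\rangle\propto\sqrt{\lambda_\Psi^+}|3\rangle+v\sqrt{\lambda_\Psi^-}|4\rangle\ \text{ if }a=-v .
$$

The overlaps $\kappa=\langle\phi_+|\phi_-\rangle$ and $\kappa'=\langle\phi'_+|\phi'_-\rangle$ satisfy

$$
(1-q_Z)\kappa+q_Z\kappa'=\langle X\otimes X\rangle=1-2q_X .
\tag{9}
$$

*Case three: $n\ge2$.* We give Bob's bit to Eve.

By Eq. (3), the test data determine $P_0$, $P_1$, $q_Z$ and $q_X$.

Two pure states of overlap $\kappa$ have Bloch vectors $(\kappa,0,\pm\sqrt{1-\kappa^2})$. If they encode $v$, and Bob's bit equals $v$ with probability $(1+t)/2$, the Holevo information about his bit is

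$$
\chi(\kappa,t)=G\big(\sqrt{\kappa^2+(1-\kappa^2)t^2}\big)-G(\kappa).
\tag{10}
$$

We can now bound the earlier rates from above. The depolarizing channel is itself an admissible attack, with $\kappa=\kappa_d:=(1-2q)/(1-q)$ and $\kappa'=0$. Against it, the threshold rule followed directly by reverse reconciliation has the rate

$$
R_{\rm th}=\sup_\tau Q\Big\{G\big((1-2q)pt\big)-p\big[(1-q)\chi(\kappa_d,t)+qG(t)\big]\Big\}.
\tag{11}
$$

Here $Q=(1-\eta)Y_0+\eta(Y_C+Y_W)$, $p=\eta(Y_C+Y_W)/Q$ and $t=(Y_C-Y_W)/(Y_C+Y_W)$. Both Eq. (22) of Ref. [1] and the rate of Ref. [3] are at most $R_{\rm th}$.

Fix $q>0$ and let $\eta\to0$. The first term in braces is at most $p^2G(t)$, so a positive rate requires $p>q$. (This also excludes the differential mode of Ref. [1], for which $p=\eta$ and $t=1/2$.) By Eq. (7),

$$
\frac p{1-p}\le\frac{\eta(2+\tau)}{2(1-\eta)},
$$

so $\tau\to\infty$ and $t\to1$. The square bracket in Eq. (11) then tends to $\chi_1=q+(1-q)h\big(q/(2-2q)\big)$.

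Let $p_*\in(0,1)$ solve $G((1-2q)p_*)/p_*=\chi_1$. The left side is increasing, so a positive rate requires $p\ge p_*-o(1)$. Since $Q\le(2+\eta\tau)e^{-\tau}$, we obtain

$$
R_{\rm th}\le e^{-[W_1-o(1)]/\eta},\qquad W_1=\frac{2p_*}{1-p_*}.
\tag{12}
$$

If there is no solution, the bound holds with arbitrarily large $W_1$. For small $q$, $W_1\sim2q\ln(1/q)$.

We have $W_1>W_2$ for all $0<q<1/5$. Indeed $h(x)\ge4x$ for $x\le1/8$, so $\chi_1\ge3q$ and

$$
p_*\ge\frac{3q}{(1-2q)^2}>\frac{2q}{1-5q+10q^2}=\frac{W_2}{2+W_2}.
$$

The strict inequality is equivalent to $1-7q+22q^2>0$, which always holds.

### B. Improved security analysis

**Secure-key rate: soft detection mode**

In case two, Eve's state given $v$ can be obtained by dephasing the vector $\sqrt{1-q_Z}|\phi_v\rangle+\sqrt{q_Z}|\phi_v'\rangle$. By Eq. (9) these two vectors have overlap $1-2q_X$. Her information about $b$ is therefore at most $\chi(1-2q_X,t)$, as in Ref. [7].

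Let $Q(r,t)$ and $E(r,t)$ be the observed density and error rate, and write $[x]_+=\max(x,0)$. Adding the three cases and discarding unprofitable announcements gives

$$
R_{\rm soft}=\int_0^\infty\!dr\int_0^1\!dt\,\Big[P_0re^{-r}+P_1\frac{r^2e^{-r}}2\big(1-\chi(1-2q_X,t)\big)-Q(r,t)\,h\big(E(r,t)\big)\Big]_+ .
\tag{13}
$$

In normal operation this becomes

$$
R_{\rm soft}=\int_0^\infty\!dr\int_0^1\!dt\;Q(r)\Big[G\big((1-2q)p(r)t\big)-p(r)\,\chi(1-2q,t)\Big]_+ .
\tag{14}
$$

For $q=0$ we have $\chi=0$. Since $(r,t)$ is independent of $a$, Eq. (14) then equals $I(a:b|r,t)=I(a:y)$. No public discussion yields more key than the mutual information of the raw data [8], and the phases of Bob's amplitudes are independent of $(a,y)$. Hence $K(\eta,0)=I(a:y)$.

To evaluate it, put $\xi=(1-\eta)/\eta$ and $g(\xi)=\int_0^\infty e^{-z}(z+\xi)^{-1}dz$. Integrating by parts twice gives

$$
\int_0^\infty e^{-z}(1-\eta+\eta z)\ln(1-\eta+\eta z)\,dz=\ln(1-\eta)+\eta+\eta g(\xi),
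$$

$$
\int_0^\infty Q(r)\ln(1-\eta+\eta r/2)\,dr=\ln(1-\eta)+\tfrac32\eta+(2\eta-1)g(2\xi).
$$

The difference of these integrals is $I(a:y)\ln2$. The optimal pure-loss rate is therefore

$$
\boxed{K(\eta,0)=\frac{\eta\,g(\xi)+(1-2\eta)\,g(2\xi)-\eta/2}{\ln2}}
\tag{15}
$$

with $\eta=1$ understood as a limit.

At $q=0$, $R_{\rm th}$ is the mutual information between $a$ and a three-valued function of $y$, at an optimal $\tau$. That function is not a sufficient statistic, because $f_+/f_-$ has a continuous distribution. Thus Eq. (15) strictly exceeds $R_{\rm th}$ at every $\eta$. Equation (14) is continuous in $q$ and $R_{\rm th}$ is largest at $q=0$, so at each $\eta$ the advantage persists for small $q>0$.

At $\eta=1$, Eq. (15) gives $1-1/(2\ln2)\approx0.279$. The optimal threshold $\tau=0.8012$ of Ref. [3] gives $0.192$. As $\eta\to0$, Eq. (15) is asymptotic to $\eta^2/(4\ln2)$, and the rate of Ref. [3] is smaller by the factor $\max_\tau\tau^2/(e^\tau-1)\approx0.648$.

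**A key-rate formula for the parity checks**

Consider independent pairs $(A,B)$ with error rate $E\le1/2$, where $B$ is uniform and independent of $AB$. Suppose that, given $A=B=b$, Eve's state can be produced by a fixed operation from a classical label $\omega$ with distribution $P(\omega|b)$ and a pure state $|\phi_{\omega,b}\rangle$. Define

$$
\Gamma=\sum_\omega\sqrt{P(\omega|+)P(\omega|-)}\;|\langle\phi_{\omega,+}|\phi_{\omega,-}\rangle|^2 ,
\tag{16}
$$

and assume $\Gamma>0$.

We first treat one bit with prior $(x,1-x)$, encoded in pure states whose overlap has modulus $c$. Its conditional entropy is $h(x)-h(x')$, where $x'(1-x')=x(1-x)(1-c^2)$. The derivative of $h(x)$ with respect to $x(1-x)$ is $\log_2[(1-x)/x]/(1-2x)\ge2$. The entropy is therefore at least $2x(1-x)c^2$.

Now take a surviving bit without an error. Give Eve all $L$ labels and the signs $m_i$. Let $P_\pm$ be their joint distribution given $B_1=\pm1$, let $\Lambda=\ln(P_+/P_-)$, and let $c$ be the modulus of the product of the $L$ overlaps. Her entropy about $B_1$ is at least

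$$
\sum\frac{P_+P_-}{P_++P_-}c^2\ \ge\ \frac12\sum\sqrt{P_+P_-}\,c^2e^{-|\Lambda|/2}=\frac12\Gamma^L\big\langle e^{-|\Lambda|/2}\big\rangle .
$$

The average uses the normalized weights $\sqrt{P_+P_-}\,c^2/\Gamma^L$. Under these weights the labels and $m_2,\dots,m_L$ are independent, and the latter are uniform. We have $\Lambda=\sum_im_i\ell(\omega_i)$ with $\ell(\omega)=\ln[P(\omega|+)/P(\omega|-)]$, so $\langle\Lambda^2\rangle=L\langle\ell^2\rangle$.

The inequality $\ell^2\le8[\cosh(\ell/2)-1]$ gives

$$
\Gamma\langle\ell^2\rangle\le8\Big[1-\sum_\omega\sqrt{P(\omega|+)P(\omega|-)}\Big]\le8(1-\Gamma).
$$

By Jensen's inequality, $\langle e^{-|\Lambda|/2}\rangle\ge e^{-\sqrt{\langle\Lambda^2\rangle}/2}$. A survivor is free of error with probability at least $1/2$, and telling Eve whether it is can only lower her entropy. The key per input pair is thus at least

$$
R_L=\frac1{L^2}\Big[\frac14\,\Gamma^L\exp\Big(-\sqrt{2L(1-\Gamma)/\Gamma}\Big)-h(\epsilon_L)\Big].
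\tag{17}
$$

This expression increases with $\Gamma$, so any positive lower bound on $\Gamma$ may be inserted. By Eq. (8), it is positive for large $L$ whenever $\Gamma>E/(1-E)$.

**Secure-key rate: two-way detection mode**

Let $Q$ be the probability of keeping a round and $E$ the error rate after Alice's flips. We choose the labels as follows.

- For $n=0$ the label is $a$, and $Q(1-E)P(a|b)=P_0Y_0(1+sab)/4$. The overlap is one.
- For $n=1$ and $B=v$ the label states whether $a=v$. The two values of $Q(1-E)P(\omega|b)$ are $P_1Y_C(1-q_Z)(1+s)/2$ and $P_1Y_Cq_Z(1-s)/2$. The overlaps are $\kappa$ and $\kappa'$.
- In all other events the label contains $B$ and contributes nothing.

It follows that

$$
2Q(1-E)\Gamma\ge P_0Y_0\sqrt{1-s^2}+P_1Y_CM,\qquad
M=\min\big[(1-q_Z)(1+s)\kappa^2+q_Z(1-s)\kappa'^2\big],
\tag{18}
$$

where the minimum is over $\kappa,\kappa'\in[-1,1]$ obeying Eq. (9). Equations (17) and (18) give the secure rate $QR_L$ in terms of observed quantities.

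Consider normal operation with $0<q<1/5$, and choose

$$
s=\frac{2u}{1+u^2},\qquad u=\frac{2q}{1-3q},\qquad \theta:=1-\sqrt{1-s^2}=\frac{2u^2}{1+u^2}.
$$

Along the constraint (9), the derivative of the bracket in $M$ with respect to $\kappa'$ is $2q[(1-s)\kappa'-(1+s)\kappa]$. It is nonpositive, because

$$
\kappa\ge\frac{1-3q}{1-q}\ge\Big(\frac{1-5q}{1-q}\Big)^2=\frac{1-s}{1+s}.
$$

The minimum is therefore at $\kappa'=1$, $\kappa=(1-3q)/(1-q)$, and

$$
M-[1-s(1-2q)]=\frac{2(1-2q)}{1-q}\,[s(1-3q)-2q]=\frac{2\theta}{W_2}.
$$

Counting errors gives $2QE\le(1-\eta)Y_0+\eta Y_C[1-s(1-2q)]+2\eta Y_W$. We subtract this from Eq. (18) and use Eq. (7):

$$
2Q\big[(1-E)\Gamma-E\big]\ge Y_0\Big\{\theta\Big[\frac{\eta(1+\tau)}{W_2}-(1-\eta)\Big]-\eta\Big\}.
\tag{19}
$$

For any $\eta>0$ the right side is positive at large $\tau$. Hence every $q<1/5$ is tolerated at every distance. This is the tolerance of BB84 with ideal photon counters [9], which was recently shown to be optimal for classical post-processing [16].

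Now fix $w>W_2$, put $\tau=w/\eta$, and let $\eta\to0$. The braces in Eq. (19) tend to $\theta(w/W_2-1)>0$, while $2Q\le(2+w)Y_0$. Thus $\Gamma-E/(1-E)$ stays above a positive constant, and one fixed $L$ keeps $R_L$ above a positive constant. Since $Q\ge(1-\eta)Y_0$, there is a $C(q,w)>0$ such that

$$
\boxed{K(\eta,q)\ge C(q,w)\,e^{-w/\eta}}
\tag{20}
$$

for all small $\eta$. This proves the lower bound in Eq. (1).

### C. Upper bound for arbitrary post-processing

Let $Z$ and $J$ be finite-valued random variables correlated with some data $x$. We say that $Z$ *dominates* $J$ if for every real function $\varphi$ there is a real function $\psi$ such that, for all $x$,

$$
\mathbb E[\psi(Z)|x]=\mathbb E[\varphi(J)|x],\qquad
\mathbb E[\psi(Z)^2|x]\le\mathbb E[\varphi(J)^2|x].
\tag{21}
$$

These conditions survive a common shift or rescaling of $\varphi$ and $\psi$. Appendix A shows that domination implies $H(S|F,Z^N)\le H(S|F,J^N)$ for any key $S$ and transcript $F$ generated from $x^N$.

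Take $x=(a,y)$, and let $Z$ be the result of a measurement by Eve. Suppose Eq. (21) holds only for $y$ in a set of probability $1-\delta$. Put $U=0$ on that set and $U=a$ outside it. Outside the set, let $J$ be a new symbol that records $a$. Then $(Z,U)$ dominates $J$ for all $x$.

Giving $U$ to Eve costs at most $H(U)\le\delta+h(\delta)$ per round, as in Ref. [17]. For the final keys $S_A,S_B$ we get

$$
H(S_B|F,Z^N)\le NH(U)+I(S_A:S_B|F,J^N)+H(S_B|S_A).
$$

Public discussion cannot increase the conditional mutual information [8], so the second term is at most $NI(a:y|J)$. The last term is $o(N)$ by Fano's inequality. For a secure key the left side is its length up to $o(N)$. Therefore

$$
K\le I(a:y|J)+\delta+h(\delta).
\tag{22}
$$

We apply this for $0<q<1/3$. Eve implements the normal channel, keeps its environment, and measures it after the basis announcement. She has three kinds of outcome.

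- The photon was lost, and she reads $a$ from it.
- The photon arrived with $v=a$. She measures $|\phi_v\rangle$ and obtains $\zeta=\pm1$ with mean $a\sqrt{1-\kappa_d^2}=a\sqrt{q(2-3q)}/(1-q)$.
- The photon arrived with $v=-a$. She learns $a$, because $\kappa'=0$.

Given $(a,y)$, their probabilities are proportional to the three terms $1-\eta$, $\eta(1-q)z_a$ and $\eta qz_{-a}$ of Eq. (4). Bob's phases are independent of everything else and count as private randomness. On the three kinds of outcome define, respectively,

$$
\psi=\frac a{\sqrt3},\qquad \psi=\zeta\sqrt{\frac{2-3q}{3q}},\qquad \psi=-\frac{a(1-3q)}{\sqrt3\,q}.
\tag{23}
$$

The first two moments satisfy

$$
f_a\,\mathbb E[\psi|a,y]=\frac a{\sqrt3}\big[1-\eta+\eta(2-3q)z_a-\eta(1-3q)z_{-a}\big]=\frac{a(2f_a-f_{-a})}{\sqrt3},
\tag{24}
$$

$$
f_a\big(\mathbb E[\psi^2|a,y]-1\big)=-\frac23(1-\eta)+\frac{2\eta z_a}{3W_0}+\eta z_{-a}\Big[\frac{(1-3q)^2}{3q}-q\Big]\le\frac23\Big[\frac{\eta r}{W_0}-(1-\eta)\Big].
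\tag{25}
$$

For $r\le r_0:=W_0(1-\eta)/\eta$ the second moment is at most one. On this set we can therefore define $J=\pm1$ by $\mathbb E[J|a,y]=\mathbb E[\psi|a,y]$. Equation (21) holds there, since every function of $J$ is affine.

Write $f_a=\bar f+ad$, where $\bar f$ and $d$ depend only on $y$. By Eq. (24), the joint density of $(a,y,J)$ on this set is proportional to $e^{-r}$ times

$$
\bar f+ad+\frac{Ja}{\sqrt3}(\bar f+3ad)=\Big(1+\frac{Ja}{\sqrt3}\Big)\big(\bar f+\sqrt3\,Jd\big).
$$

This factorizes, so $I(a:y|J)=0$. Equations (22) and (6) give

$$
\boxed{K(\eta,q)\le\delta+h(\delta),\qquad \delta=\Big(1+r_0+\frac{\eta r_0^2}2\Big)e^{-r_0}.}
\tag{26}
$$

This proves the upper bound in Eq. (1). In particular, no post-processing preserves the $\eta^2$ scaling once $q>0$.

### D. Laser source

Let Alice send phase-randomized coherent pulses of mean photon number $\mu$ through a pure-loss channel, and put $\nu=\eta\mu$. We consider collective attacks and unlimited decoy intensities, which determine the statistics for each emitted photon number [18].

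Let $K_{\rm las}$ be the optimal rate over intensities and post-processing. Let $K_{\rm las}^{\leftarrow}$ be the optimum when only Bob speaks after Alice's announcements and the test. We show that, for some constants $C,C'>0$ and all small $\eta$,

$$
\boxed{C\eta^4\le K_{\rm las}\le C'\eta^4\ln^2(1/\eta),\qquad K_{\rm las}^{\leftarrow}\le e^{-[1-o(1)]/\eta}.}
\tag{27}
$$

The upper bounds are proved in Appendix B.

For the lower bound take $\mu=\eta/100$, so that $\sqrt\nu=10\mu$, and take an odd $k$ with $k\nu\to1$. Bob sets $b_i=\operatorname{sign}(z_+-z_-)$ for each pulse. For each group of $k$ pulses he draws a uniform bit $B$ and announces all the products $Bb_i$. Alice takes the majority vote of the values $a_iBb_i$. Her result is

$$
A=B\operatorname{sign}\sum_{i=1}^k\sigma_i,\qquad \sigma_i=a_ib_i .
$$

The pairs $(A,B)$ then enter the parity checks.

*Error rate.* If $n$ photons arrive in mode $a_i$, Eq. (3) gives $\mathbb E\sigma_i=1-2^{-n}$. The Poisson average is $\rho=1-e^{-\nu/2}$. Differentiating the majority probability with respect to the bias, and using $k\rho^2\to0$, we find for small $\eta$

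$$
1-2E=\frac{k}{2^{k-1}}\binom{k-1}{(k-1)/2}\int_0^\rho(1-x^2)^{(k-1)/2}dx=[1+o(1)]\sqrt{\frac\nu{2\pi}}\ \ge3\mu .
\tag{28}
$$

*Eve's information.* Give Eve the emitted and received photon numbers. The decoy statistics allow only four types of pulse.

1. Nothing was emitted or received. This has probability $e^{-\mu}$, and $\sigma_i$ is uniform.
2. One photon was emitted and one received. Since $q_X=q_Z=0$, Eve is decoupled from it, and $\sigma_i=1$ with probability $3/4$.
3. Light was emitted and none received. Here $\sigma_i$ is uniform, and we let Eve learn $B\sigma_i$.
4. At least two photons were emitted and at least one received. This has probability $1-e^{-\nu}-\nu e^{-\mu}\le\nu\mu$.

If a group contains a pulse of type 4, we put $B$ in the label. Otherwise the label lists the types and the values $B\sigma_i$ for type 3. Given the types, the rest of Eve's view is independent of $B$ and of all $\sigma_i$, so the overlaps in Eq. (16) equal one.

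Let $D$ be the sum of the listed values. Let $D'$ be the sum of $\sigma_i$ over types 1 and 2, and put $T(x)=\Pr(x+D'>0)$. The label is independent of $B$, and given both, the probability that $A=B$ is $T(BD)$. Hence

$$
(1-E)(1-\Gamma)\le k\nu\mu+\tfrac12\,\mathbb E\Big[\big(\sqrt{T(D)}-\sqrt{T(-D)}\big)^2\Big],
$$

where groups containing type 4 contribute zero to the expectation.

Let $k_0$ count the pulses of type 1. The sum $D+D'$ is odd and $D'$ stochastically dominates a symmetric walk, so $T(D)+T(-D)\ge1$. A symmetric walk of $k_0$ steps takes any value with probability at most $(k_0+1)^{-1/2}$, so $|T(D)-T(-D)|\le|D|/\sqrt{k_0+1}$. The squared difference above is thus at most $D^2/(k_0+1)$.

Given the types, $\mathbb E D^2\le k-k_0$. Since $k_0$ is binomial with parameter $e^{-\mu}$, we have $\mathbb E[(k-k_0)/(k_0+1)]\le e^\mu-1$. For small $\eta$ it follows that

$$
1-\Gamma\le2k\nu\mu+e^\mu-1\le4\mu .
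\tag{29}
$$

Choose a power of two $L$ with $x=\mu L\in[x_0,2x_0)$. Equations (8) and (28) give $\epsilon_L\le e^{-6x}$. The bracket in Eq. (17) is then at least

$$
\tfrac14e^{-4x-\sqrt{8x}}-h(e^{-6x})-o(1),
$$

which exceeds a positive constant when $x_0$ is a sufficiently large constant. The rate per pulse, $R_L/k$, is therefore at least a constant times $\mu^2\nu\propto\eta^4$.

## IV. Discussion

*Size of the gains.* The soft mode changes only the reconciliation step, and it gains at all distances on a pure-loss channel. For noisy channels, the table evaluates the decay constants of Eqs. (1) and (12). Smaller values are better.

| $q$ | Earlier rates, $W_1$ | Two-way mode, $W_2$ | Limit for any protocol, $W_0$ |
|---|---|---|---|
| 1% | 0.17 | 0.043 | 0.010 |
| 5% | 1.1 | 0.30 | 0.062 |
| 15% | $\infty$ | 3.4 | 0.32 |

At 1% and 5%, the reduction corresponds to about 6 dB of extra loss at leading exponential order. The prefactors in Eqs. (20) and (27) are very small and have not been optimized. These two results are scaling laws, and we do not claim that they give useful rates at practical block sizes.

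*Detector imperfections.* After its output is rescaled, a conjugate homodyne detector with limited efficiency and trusted Gaussian noise is equivalent to an ideal one preceded by loss [19]. For matched detectors, our achievable rates therefore hold with $\eta$ multiplied by this effective efficiency.

*Remaining issues.* The constants $W_0$ and $W_2$ differ by a factor that tends to four for small $q$, and we have not determined the exact exponent. The upper bound (26) concerns depolarization with announced bases. It does not apply to a fixed polarization rotation that Bob can identify and undo. Our formulas take no key from multiphoton arrivals, so we claim no improvement on Ref. [3] for untrusted Gaussian noise. The laser result covers pure loss and collective attacks only.

In summary, the soft mode extracts all the key that this receiver can give from single-photon BB84 over a pure-loss channel. With depolarization or with laser pulses, two-way processing gains a factor exponential in $1/\eta$. It comes within a constant factor of the best exponent in the first case, and within a logarithmic factor of the best rate in the second.

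## Appendix A: Comparing two eavesdroppers

Take two distributions $\pi_0,\pi_1$ of $x$, and let $\pi_\alpha=(1-\alpha)\pi_0+\alpha\pi_1$. For $0<\alpha<1$,

$$
-\ln2\,\frac{d^2H(Z)}{d\alpha^2}=\sum_z\frac{[\pi_1(z)-\pi_0(z)]^2}{\pi_\alpha(z)}
=\max_\psi\big\{2(\mathbb E_1\psi-\mathbb E_0\psi)-\mathbb E_\alpha\psi^2\big\},
$$

where $\pi_\alpha(z)$ is the induced distribution of $Z$. By Eq. (21), this is at least the corresponding quantity for $J$. Thus $H(Z)-H(J)$ is concave in the distribution of $x$. Jensen's inequality then gives $I(S:Z)\ge I(S:J)$ for every distribution of $x$, whenever $S$ is independent of $(Z,J)$ given $x$.

Apply this to round $i$, conditioned on $F$, $Z_1,\dots,Z_{i-1}$ and $J_{i+1},\dots,J_N$. This is allowed because, given $x_i$, the pair $(Z_i,J_i)$ is independent of these variables and of $S$. Replacing $J_i$ by $Z_i$ therefore does not increase the conditional entropy of $S$. After $N$ replacements, $H(S|F,Z^N)\le H(S|F,J^N)$.

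## Appendix B: Upper bounds for the laser source

Eve keeps the lost light and reads $a$ from it with probability $\lambda=1-e^{-(1-\eta)\mu}$. She also checks nondestructively whether any photon goes on to Bob, which leaves his state unchanged. These two events are independent. Let $Z$ record both results.

Given $(a,y)$, the probability $p$ that a photon arrived satisfies

$$
\frac p{1-p}=\sum_{n\ge1}\frac{(\nu z_a)^n}{(n!)^2}\le\min\big\{\sinh^2\sqrt{\nu z_a},\ e^{\nu z_a}-1\big\},
\tag{B1}
$$

by comparison of power series. Each of Bob's amplitudes is a standard complex Gaussian displaced by at most $\sqrt\nu$. For $z_*\ge\nu$, therefore,

$$
\delta=\Pr(\max z_\pm>z_*)\le2e^{-(\sqrt{z_*}-\sqrt\nu)^2}.
\tag{B2}
$$

*Arbitrary post-processing.* If a photon arrives, let $J=a$. Otherwise let $J=a$ with probability $\lambda/2$, and let $J$ be an erasure with the remaining probability. Given $J$, either $a$ is fixed or Bob received vacuum. Hence $I(a:y|J)=0$, also after restricting $y$ to any set.

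Shift $\varphi$ so that it vanishes on the erasure. Put $\psi=0$ when Eve fails to read $a$. When she succeeds, put $\psi=\varphi(a)/\lambda$ if a photon arrived and $\psi=\varphi(a)/2$ if not. The first moments in Eq. (21) agree. The second-moment condition is

$$
\frac p\lambda+\frac{(1-p)\lambda}4\le p+\frac{(1-p)\lambda}2,
\quad\text{that is,}\quad
\frac p{1-p}\le\frac{\lambda^2}{4(1-\lambda)}=\sinh^2\frac{(1-\eta)\mu}2 .
$$

By Eq. (B1) it holds when $\max z_\pm\le z_*=(1-\eta)^2\mu/(4\eta)$. For $\eta<1/3$, Eq. (B2) gives $\delta\le2e^{-\mu(1-3\eta)^2/(4\eta)}$. If $\mu\ge\mu_0:=20\eta\ln(1/\eta)/(1-3\eta)^2$, then $\delta\le2\eta^5$, and Eq. (22) bounds the rate by $O(\eta^5\ln(1/\eta))$.

For $\mu<\mu_0$ take $J$ constant and $\delta=0$. The information $I(a:y)$ is at most the relative entropy of the distribution of $y$ given $a$ with respect to the vacuum distribution. This is at most the logarithm of the vacuum second moment of their ratio, which is $\int_0^{2\pi}e^{2\nu\cos\alpha}d\alpha/2\pi\le e^{\nu^2}$. The rate is thus at most $(\eta\mu_0)^2/\ln2=O(\eta^4\ln^2(1/\eta))$. If several intensities are used, we choose $J$ and $U$ according to the announced intensity.

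*Reverse reconciliation.* Now Bob's key and the transcript are generated from his data alone, so we may take $x=y$ and $J=a$. Put $\psi=a/\lambda$ if a photon arrived and Eve read $a$, and $\psi=0$ otherwise. Vacuum outcomes are independent of $a$, so

$$
\mathbb E[\psi|y]=\mathbb E[ap|y]=\mathbb E[a|y],\qquad \mathbb E[\psi^2|y]=\mathbb E[p|y]/\lambda .
$$

By Eq. (B1), $p\le\lambda$ when $\max z_\pm\le z_*=(1-\eta)/\eta$, and Eq. (21) holds there. With $U$ as in Sec. III C,

$$
H(S_B|F,Z^N)\le NH(U)+H(S_B|F,a^N)\le N[\delta+h(\delta)]+o(N).
$$

For $\mu\le1/\eta$, Eq. (B2) gives $\delta\le e^{-[1-o(1)]/\eta}$. For $\mu>1/\eta$, the rate is at most $I(a:y|Z)\le H(a|Z)\le e^{-(1-\eta)/\eta}$. This completes the proof of Eq. (27).

## Appendix C: General attacks

We use the postselection theorem in its corrected form [20]. It applies to a permutation-invariant protocol on $N$ systems of fixed finite dimension. If the protocol is $\varepsilon$-secret against collective attacks, it is $\mathrm{poly}(N)\sqrt\varepsilon$-secret against general attacks after the key is shortened by $O(\log N+\log(1/\varepsilon))$ bits. A public random permutation gives the invariance. It remains to make Bob's system finite, which we do with flags in the spirit of Ref. [20].

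Divide the range of $(r,t)$ into finitely many cells. The cells should refine the three intervals of $r$ separated by $r=1$ and $r=2$, and also the threshold regions if these are used. The soft-mode analysis applies cell by cell with averaged $p$ and $t$, and its rate tends to Eq. (14) under refinement. In the two-way mode the cells are announced only in test rounds.

For any $n$-photon input, $r$ has density $r^{n+1}e^{-r}/(n+1)!$ and is independent of the direction of Bob's amplitude vector. Choose a nonzero function $V(r)$, constant on each of the three intervals, whose mean vanishes for $n=0$ and $n=1$. It is then orthogonal to all affine functions under the weight $re^{-r}$, so its signs must alternate. Take them to be $(+,-,+)$.

For $n\ge2$, the difference between $r^n$ and its chord through $r=1,2$ has the same signs. The mean of $V$ is therefore positive. It also has a positive limit as $n\to\infty$, so it is at least some $V_0>0$ for all $n\ge2$.

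Consider the polygon of distributions on the three intervals under which $V$ has mean at least $V_0$. Define a channel that measures $n$ and passes on the state if $n\le1$. For $n\ge2$, it measures the direction and samples Bob's finite outcome for each interval and each basis. It also draws a vertex of the polygon, in such a way that the average vertex is the true interval distribution for $n$. It outputs these finite data as a classical flag. Bob's reduced detector draws an interval from the vertex and reports the stored outcome. This reproduces the real measurement, and we may hand the channel to Eve.

In the reduced model, the mean of $V$ is at least $V_0$ times the probability of a flag. In normal operation this mean is zero. Any state with the normal statistics therefore has no flags. The probability of $r\ge2$ then fixes $P_1=\eta$, and the error rates of $b$ fix $q_X=q_Z=q$. The bounds of Sec. III B thus apply.

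By compactness and continuity, those bounds hold up to $o(1)$ for all states whose statistics are within $o(1)$ of the normal ones. Take $N^{3/4}$ test rounds, a slowly shrinking tolerance and an $o(N)$ reduction of the key. The standard analysis of collective attacks then gives $\varepsilon\le e^{-N^c}$ for some $0<c<1$. The postselection theorem yields the same asymptotic rates against general attacks.
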